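\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\wP}{\widetilde P}
\newcommand{\wE}{\widetilde E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\title[Exact sequences of $\ell_p$ spaces and approximation]{Exact sequences of $\ell_p$ spaces and the approximation property}
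\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $1<p<\infty$, $p\ne2$, we construct a subspace $Y$ of $\ell_p$ such that $Y$ and $\ell_p/Y$ are both isomorphic to $\ell_p$, while the pair $(\ell_p,Y)$ fails the approximation property. In particular, there is an exact sequence $0\to\ell_p\to\ell_p\to\ell_p\to0$ that does not split. For $1\le p<\infty$, $p\ne2$, we construct a copy of $\ell_p$ in $\ell_p$ whose quotient fails the compact approximation property. At the endpoint $p=1$ this also gives a surjection of $c_0$ onto itself whose kernel fails the compact approximation property. These results strengthen the two main theorems of Cai and Sun, and in each of them the range of exponents is the largest possible.
\end{abstract}
\maketitle

\section{Introduction}
Banach spaces may be real or complex, subspaces are closed, and $X\simeq Z$ means that $X$ and $Z$ are isomorphic. An \emph{embedding} of $X$ is an operator on $X$ that is bounded below, and its range is a \emph{copy} of $X$. The exponent conjugate to $p$ is always denoted by $q$.

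A space has the approximation property (AP) when its identity is a limit of finite-rank operators in the topology of uniform convergence on compact sets. Requiring the operators to be uniformly bounded gives the bounded approximation property (BAP). Allowing compact operators gives the compact approximation property (CAP), which is strictly weaker than the AP \cite{W}. If $Y$ is a subspace of $X$, the pair $(X,Y)$ has the AP, or the BAP, when the approximating finite-rank operators can be chosen to map $Y$ into itself.

Szankowski \cite{Sz09} found, for $1<p<2$, a copy of $\ell_p$ in $\ell_p$ whose quotient fails the AP. Cai and Sun \cite[Theorem~1.2]{CS} recently did the same for $2<p<\infty$, answering questions of Szankowski and of Figiel, Johnson and Pe{\l}czy\'nski \cite[Problem~6.2]{FJP}. Neither result covers $p=1$.
\begin{problem}\label{prob:one}
If $Y$ is a copy of $\ell_1$ in $\ell_1$, must $\ell_1/Y$ have the AP?
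\end{problem}
At this endpoint the uniformly complemented Euclidean blocks used in \cite{CS} are not available. Even the existence of an uncomplemented copy of $\ell_1$ in $\ell_1$ is a theorem of Bourgain \cite{B}. The quotients in question all have the Schur property \cite{CaSi}. It is also known that the BAP passes in the opposite direction, from a quotient of $\ell_1$ to the kernel; see \cite{CM}.

Figiel, Johnson and Pe{\l}czy\'nski also asked whether $(X,Y)$ has the BAP as soon as $X$, $Y$ and $X/Y$ do \cite[Problem~6.1]{FJP}. Cai and Sun \cite[Theorem~1.1]{CS} gave a counterexample. Their space $X$ is an $\ell_2$ sum of finite-dimensional $\ell_4$ and $\ell_{4/3}$ spaces, and the random spaces $Y$ and $X/Y$ are shown to have finite-dimensional decompositions. This leaves the case in which all three spaces are classical.
\begin{problem}\label{prob:three}
If $X$, $Y$ and $X/Y$ are all isomorphic to $\ell_p$, must $(X,Y)$ have the AP?
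\end{problem}
For $p=1$, for $p=2$ and for $c_0$, the hypothesis forces $Y$ to be complemented, and the answer is positive. For the other exponents, Kalton and Peck \cite{KP} constructed nontrivial twisted sums of $\ell_p$ with itself, but their spaces are not isomorphic to $\ell_p$. We know of no earlier example in which the three spaces are isomorphic to $\ell_p$ and $Y$ is merely uncomplemented.

We answer both problems in the negative.

\begin{theorem}\label{quotient}
Let $1\le p<\infty$, $p\ne2$. There is an embedding $J:\ell_p\to\ell_p$ such that $\ell_p/J(\ell_p)$ fails the CAP. It is the adjoint of a surjection of $\ell_q$ onto itself, or of $c_0$ onto itself when $p=1$, whose kernel fails the CAP.
\end{theorem}
The main new case here is $p=1$. For $p>1$ the theorem replaces the AP by the CAP in the statements of \cite{Sz09,CS}, and it obtains the two ranges from one construction. The proof for $p=1$ does not use Bourgain's theorem, so it gives another proof of that result.

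\begin{theorem}\label{pair}
Let $1<p<\infty$, $p\ne2$. There is a subspace $Y$ of $\ell_p$ such that $Y\simeq\ell_p$ and $\ell_p/Y\simeq\ell_p$, but the pair $(\ell_p,Y)$ fails the AP. In particular, $Y$ is not complemented.
\end{theorem}

Both examples can be placed in any infinite-dimensional $\mathcal L_p$-space in the sense of \cite{LP}.

\begin{corollary}\label{ambient}
Let $1\le p<\infty$, $p\ne2$, and let $X$ be an infinite-dimensional $\mathcal L_p$-space. Then $X$ contains a copy of itself whose quotient fails the CAP. If $p>1$, it also contains a copy $Y$ of itself such that $X/Y\simeq\ell_p$ and $(X,Y)$ fails the AP. For $X=L_p[0,1]$, $p>1$, one can have $X/Y\simeq X$ instead.
\end{corollary}

The two theorems determine the exceptional exponents completely. Parts (1) and (2) below extend \cite[Corollary~1.4]{CS} to the endpoints.

\begin{corollary}\label{exponents}
Let $X$ be $c_0$ or one of the spaces $\ell_p$, $1\le p<\infty$.
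\begin{enumerate}
\item All quotients of $X$ by copies of $X$ have the AP if and only if $X$ is $\ell_2$ or $c_0$.
\item All surjections of $X$ onto itself have kernels with the AP if and only if $X$ is $\ell_1$ or $\ell_2$.
\item All pairs $(X,Y)$ with $Y\simeq X/Y\simeq X$ have the AP if and only if $X$ is $\ell_1$, $\ell_2$ or $c_0$. These are also the only cases in which every exact sequence $0\to X\to X\to X\to0$ splits.
\end{enumerate}
\end{corollary}

Both proofs use the telescoping of normalized traces introduced by Enflo \cite{En} and Davie \cite{D}. From \cite{CS} we take two further ideas. The first is to link consecutive blocks so that traces cancel at every level but one. The second is to make the linking operator bounded below by adding coordinates in which a product kernel of trace one has small nuclear norm.

The new ingredient is the way these coordinates are produced. We write a tensor power $T^{\otimes k}$ as a product of $k$ operators, each acting in one variable, and use the factors as the weights of a shift. The shift is bounded independently of $k$, and a strict inequality in one fixed finite dimension becomes exponential decay. For Theorem~\ref{quotient} the strict inequality comes from an operator with no norm-preserving extension. For Theorem~\ref{pair} it comes from a convolution operator on the group of order three. In that proof we build commuting operators $\partial$ and $B$ on $\ell_p$ such that $\partial$ is onto, $\ker\partial$ is a sum of Lorentz spaces, and $B$ is invertible on $\ker\partial$. The exact sequence is the Koszul complex of $(\partial,B)$.

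Section~\ref{sec:trace} contains two trace criteria and the reduction to complex scalars. Section~\ref{sec:blocks} sets up the blocks common to both constructions. Theorem~\ref{quotient} is proved in Section~\ref{sec:quotient}. Section~\ref{sec:conv} provides the convolution operators and the operator $\partial$, and Section~\ref{sec:pair} proves Theorem~\ref{pair} and the corollaries.

\section{Trace criteria for a quotient and for a pair}\label{sec:trace}
For a vector $x$ and a functional $\phi$ we identify $x\otimes\phi$ with the operator $v\mapsto\phi(v)x$. All dual pairings are bilinear. We write $\|\cdot\|_\pi$ for the projective norm of a finite tensor and $\nu$ for the nuclear norm of an operator.

We use two facts due to Grothendieck; see \cite[Section~1.e]{LT}. If $\sum_j\|x_j\|\|\phi_j\|<\infty$, then
\begin{equation}\label{functional}
 \Phi(T)=\sum_j\phi_j(Tx_j)
\end{equation}
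is continuous for uniform convergence on compact sets. On a space with the AP, the trace extends from the finite-rank operators to the nuclear operators, and $|\tr U|\le\nu(U)$.

The first lemma is a form of Enflo's criterion.

\begin{lemma}\label{criterion}
Let $Q=N^*$, and let $u_k=\sum_i x_{k,i}\otimes\phi_{k,i}$, $k\ge0$, be finite tensors in $Q\otimes N$. Assume that
\begin{enumerate}
\item $\tr u_k=1$ for all $k$, and $\sum_{k\ge1}\|u_k-u_{k-1}\|_\pi<\infty$;
\item $\sum_i\|x_{k,i}\|$ and $\max_i\|\phi_{k,i}\|$ are bounded in $k$;
\item $\max_i|\phi_{k,i}(x)|\to0$ for each $x\in Q$.
\end{enumerate}
Then $Q$ and $N$ both fail the CAP.
\end{lemma}
\begin{proof}
By (1), the functional $\Phi(T)=\lim_k\tr(Tu_k)$ has the form \eqref{functional} with $x_j\in Q$ and $\phi_j\in N$, and $\Phi(I)=1$. By (2), the convergence in (3) is uniform on compact sets. For a compact operator $T$ on $Q$ it follows that
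\[
 |\tr(Tu_k)|\le\Big(\sum_i\|x_{k,i}\|\Big)\sup_{\|x\|\le1}\max_i|\phi_{k,i}(Tx)|\longrightarrow0 .
\]
So $\Phi$ separates the identity of $Q$ from the compact operators. The functional $T\mapsto\Phi(T^*)=\sum_jx_j(T\phi_j)$ does the same on $N$.
\end{proof}

The second is a variant of the criterion of Figiel and Johnson \cite{FJ}.

\begin{lemma}\label{paircriterion}
Suppose that $X$ and its subspace $Y$ have the AP. Let $U$ be a nuclear operator on $X$ with range in $Y$. If $U|_Y$ is nuclear as an operator on $Y$ and $\tr_XU\ne\tr_Y(U|_Y)$, then $(X,Y)$ fails the AP. If $X$ is also reflexive, then $(X^*,Y^\perp)$ fails the AP.
\end{lemma}
\begin{proof}
Take nuclear representations of $U$ and $U|_Y$, and extend the functionals of the latter to $X$ with the same norms. The difference of the two representations defines a functional $\Phi$ of the form \eqref{functional} such that
\[
 \Phi(T)=\tr_X(TU)-\tr_Y(TU|_Y)\qquad\text{whenever }T(Y)\subset Y.
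\]
In particular $\Phi(I)\ne0$. If $T$ has finite rank and preserves $Y$, then $TU$ has finite-dimensional range inside $Y$. The two traces then agree, and $\Phi(T)=0$. This proves the first assertion. For the second use $T\mapsto\Phi(T^*)$, noting that $T^*$ preserves $Y$ when $T$ preserves $Y^\perp$.
\end{proof}

It is enough to prove the theorems over $\CC$. Indeed, complex $\ell_p$ and $c_0$, viewed as real spaces, are isomorphic to real $\ell_p$ and $c_0$. Taking real parts of functionals identifies the complex and real duals and adjoints. If $T$ is a real-linear operator on a complex space, then $T^cx=(Tx-iT(ix))/2$ is complex linear and
\[
 \|T^cx-x\|\le\max\{\|Tx-x\|,\|T(ix)-ix\|\}.
\]
Moreover, $T^c$ inherits from $T$ compactness, finite rank and the invariance of any complex subspace. A complex counterexample is therefore also a real one. From now on the scalars are complex.

\section{Blocks, linking operators and weighted shifts}\label{sec:blocks}
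Fix $1\le p<\infty$, $p\ne2$, and put $\delta=|1/p-1/2|$. The data of this section are a finite set $\Omega$ with its uniform probability and an operator $M$ on $\CC^\Omega$ with $\tr M=1$. They will be chosen differently for the two theorems. Constants $C$ may depend on $p$ and on finitely many fixed matrices, but never on the level $k$.

\subsection{A family of norms on the discrete cube}
For $k\ge0$ and $S\subset\mathbb N$ put $S_k=S\cap\{1,\dots,k\}$. We define a normed space $H_k^S$ whose underlying vector space is $(\CC^2)^{\otimes k}=\CC^{\{0,1\}^k}$.

If $p>2$, take the $\ell_2$ norm in the variables outside $S_k$, followed by the $\ell_p$ norm in the variables in $S_k$. These are partition norms of the kind used by Szankowski \cite{Sz78}.

If $p<2$, the matrix
\[
 F=2^{-1/p}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\]
is a contraction on $\ell_p^2$ by the Riesz--Thorin Theorem. Let $F_S$ act as $F$ in each variable in $S_k$ and as the identity in the others. The norm of $x$ in $H_k^S$ is $\|F_Sx\|_{\ell_p}$.

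Let $\cB_k^S$ consist of the products $\xi_1\otimes\dots\otimes\xi_k$ in which $\xi_j=(1,\pm1)/\sqrt2$ for $j\in S_k$, and $\xi_j$ is $(1,0)$ or $(0,1)$ for $j\notin S_k$. This is a real orthonormal basis. The coordinate pairing lets us view its elements as functionals too.

\begin{lemma}\label{cube}
The identity $H_k^\varnothing\to H_k^S$ is a contraction. If $\xi\in\cB_k^S$ and $S'\cap S=\varnothing$, then
\[
 \|\xi\|_{H_k^S}=2^{-\delta|S_k|},\qquad \|\xi\|_{(H_k^{S'})^*}\le1 .
\]
\end{lemma}
\begin{proof}
The first assertion follows from $\|\cdot\|_{\ell_p}\le\|\cdot\|_{\ell_2}$ when $p>2$, and from $\|F_S\|\le1$ when $p<2$. The norms and dual norms of product vectors can be computed one factor at a time.

For $p>2$, a factor with $j\in S_k$ contributes $\|\xi_j\|_p=2^{-\delta}$ to the first norm. Every other contribution to either norm is one.

For $p<2$, a factor with $j\in S_k$ contributes $\|F\xi_j\|_p=2^{-\delta}$ to the first norm and $\|\xi_j\|_q\le1$ to the second. A factor with $j\in S'_k$ contributes $\|F^{-1}\xi_j\|_q=1$ to the second norm, since all entries of $F^{-1}$ have modulus $2^{-1/q}$. The remaining contributions are one.
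\end{proof}

\subsection{Linking consecutive levels}
Put
\[
 \cH=\CC^\Omega\otimes\CC^2,\qquad d=\dim\cH,\qquad
 \cH_k=\cH^{\otimes k}=\CC^{\Omega^k}\otimes(\CC^2)^{\otimes k}.
\]
A \emph{block of level $k$} is this vector space with one of the norms $\cH_k^S=L_p(\Omega^k;H_k^S)$.

For an operator $T$ on $\CC^\Omega$, let $T_{(j)}$ be its action on $\cH_k$ in the $j$th $\Omega$-variable. For an operator $u$ on $\CC^{\Omega^k}$, let $\widehat u=u\otimes2^{-k}I$ on $\cH_k$. This operation preserves traces and tensor products. Write $f\xi$ for the product of a function $f$ on $\Omega^k$ and a function $\xi$ on the cube, and likewise for functionals. If $u=\sum_if_i\otimes g_i$ is a sum of rank-one operators, then for every $S$
\begin{equation}\label{expand}
 \widehat u=2^{-k}\sum_i\sum_{\xi\in\cB_k^S}(f_i\xi)\otimes(g_i\xi).
\end{equation}

We call the following maps \emph{elementary}:
\[
 aI:\cH_k\to\cH_k,\qquad
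 \cH_k\ni x\mapsto x\otimes h\in\cH_{k+1},\qquad
 I\otimes h^*:\cH_{k+1}\to\cH_k .
\]
Here $a\in\CC$, $h\in\cH$ and $h^*\in\cH^*$ range over finite sets that do not depend on $k$. A vector in $\cH_{k+1}^S$ has $d$ slices in $\cH_k^S$. Its norm is equivalent to the largest norm of a slice, with constants depending only on $d$. Hence elementary maps between blocks with the same $S$ are bounded uniformly in $k$ and $S$.

A complex matrix of trace zero is similar to one with zero diagonal. Indeed, unless it is zero it is not scalar. We may then begin a basis with a vector and its image, which makes the first diagonal entry zero, and continue by induction. Choose in this way a basis $(a_\alpha,h_\alpha)_{\alpha=0}^d$ of $\CC\oplus\cH$ such that
\begin{equation}\label{zerodiag}
 (-1)\oplus\widehat M\quad\text{has zero diagonal},
\end{equation}
and let $(a^*_\alpha,h^*_\alpha)$ be the dual basis.

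The space $E_k=\cH_k\otimes(\CC\oplus\cH)$ now has two decompositions. We write a vector $x_k\in E_k$ as a pair $(x_k^0,x_k^1)\in\cH_k\oplus\cH_{k+1}$, and also as a family $(x_{k,\alpha})_{\alpha=0}^d$ in $\cH_k$. The two are related by
\begin{equation}\label{change}
 x_k^0=\sum_\alpha a_\alpha x_{k,\alpha},\qquad
 x_k^1=\sum_\alpha x_{k,\alpha}\otimes h_\alpha,\qquad
 x_{k,\alpha}=a_\alpha^*x_k^0+(I\otimes h_\alpha^*)x_k^1 .
\end{equation}
The second decomposition defines the norm. Let $S(k,\alpha)$ be the set of positive integers congruent to $2\alpha+(k\bmod2)$ modulo $2d+2$, and put
\[
 E_k=\Big(\bigoplus_{\alpha=0}^d\cH_k^{S(k,\alpha)}\Big)_p,\qquad
 E=\Big(\bigoplus_{k\ge0}E_k\Big)_p,\qquad
 P_k=\cH_k^\varnothing,\qquad
 P=\Big(\bigoplus_{k\ge1}P_k\Big)_p .
\]
The sets $S(k,\alpha)$ and $S(l,\beta)$ are disjoint when $|k-l|\le1$ and $(k,\alpha)\ne(l,\beta)$. With $\gamma=2^{-\delta/(2d+2)}<1$, Lemma~\ref{cube} gives
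\begin{equation}\label{gain}
 \|\xi\|_{H_k^{S(k,\alpha)}}\le2\gamma^k\qquad\big(\xi\in\cB_k^{S(k,\alpha)}\big).
\end{equation}

The operators are defined through the first decomposition. With the conventions $y_0=0$ and $Z_0=0$, set
\begin{equation}\label{AZR}
\begin{aligned}
 (Ay)_k&=(y_k,y_{k+1})\in E_k &&(y\in P,\ k\ge0),\\
 Z_kx&=x_{k-1}^1-x_k^0\in\cH_k &&(x\in E,\ k\ge1),\\
 R_kx&=\big(Z_kx,(I\otimes\widehat M)Z_{k+1}x\big)\in E_k &&(x\in E,\ k\ge0).
\end{aligned}
\end{equation}
Clearly $Z_kA=0$ and $R_kA=0$. Let $R_{k,\alpha}x\in\cH_k$ be the component of $R_kx$ with index $\alpha$.

\begin{lemma}\label{link}
The operator $A:P\to E$ is bounded. For $k\ge1$ the following hold.
\begin{enumerate}
\item Each of $Z_kx$ and $R_{k,\alpha}x$ is a sum of elementary maps applied to the components $x_{l,\beta}$ with $|l-k|\le1$. The component $x_{k,\alpha}$ does not occur in $R_{k,\alpha}x$.
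\item If $g\in L_p(\Omega^k)^*$, $\xi\in\cB_k^\varnothing$ and $\xi'\in\cB_k^{S(k,\alpha)}$, then
\[
 \|(g\xi)\circ Z_k\|_{E^*}\le C\|g\|,\qquad
 \|(g\xi')\circ R_{k,\alpha}\|_{E^*}\le C\|g\| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{change}, $(Ay)_{k,\alpha}=a_\alpha^*y_k+(I\otimes h_\alpha^*)y_{k+1}$. Its norm in $\cH_k^\varnothing$ is at most $C(\|y_k\|+\|y_{k+1}\|)$, and its norm in $\cH_k^{S(k,\alpha)}$ is no larger. Thus $A$ is bounded.

The first statement in (1) follows by substituting \eqref{change} in \eqref{AZR}. The part of $R_kx$ that depends on $x_k$ is
\[
 \big(-x_k^0,(I\otimes\widehat M)x_k^1\big)=\big(I\otimes((-1)\oplus\widehat M)\big)x_k ,
\]
so the second statement follows from \eqref{zerodiag}.

In (2) there are at most $3(d+1)$ terms to consider. The term involving $x_{l,\beta}$ is uniformly bounded from $E$ into $\cH_k^{S(l,\beta)}$. By Lemma~\ref{cube}, $g\xi$ has norm at most $\|g\|$ on that block. The same holds for $g\xi'$ whenever $(l,\beta)\ne(k,\alpha)$.
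\end{proof}

\subsection{Weighted shifts}
Let $V$ be $P$ or $E$, with levels $V_k$. Repeat the $k$th level $k+1$ times to form
\[
 \widetilde V=\Big(\bigoplus_k\bigoplus_{j=0}^kV_k\Big)_p ,
\]
and denote the coordinates of $v\in\widetilde V$ by $v_k(j)$. Let $\iota:V\to\widetilde V$ place each level in position $j=0$. Let $\tau:\widetilde V\to V$ read the last position, so that $(\tau v)_k=v_k(k)$.

For an operator $T$ on $\CC^\Omega$ define
\[
 (\sigma_Tv)_k(0)=0,\qquad (\sigma_Tv)_k(j)=T_{(j)}v_k(j-1)\quad(1\le j\le k),\qquad G_T=I-\sigma_T .
\]
On $E_k$ the operators $T_{(j)}$, $j\le k$, act on the factor $\cH_k$, and hence componentwise in both decompositions. Each weight is a fixed matrix acting in one variable, so $\sigma_T$ is bounded.

On each level $\sigma_T$ is nilpotent. Thus $G_T$ is invertible on the finitely supported vectors, with
\begin{equation}\label{inverse}
 (G_T^{-1}v)_k(j)=\sum_{i=0}^jT_{(j)}\cdots T_{(i+1)}v_k(i).
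\end{equation}
In particular, $\tau G_T^{-1}\iota$ acts on level $k$ as $T_{(1)}\cdots T_{(k)}$. We make no boundedness claim for $G_T^{-1}$ on $\widetilde V$.

\section{A quotient of \texorpdfstring{$\ell_p$}{lp} by a copy of itself}\label{sec:quotient}
\subsection{Operators without norm-preserving extensions}
\begin{lemma}\label{seed}
Let $1\le p<\infty$, $p\ne2$. There are a finite set $\Omega$, a number $0<\lambda<1$ and operators $T,W,\Pi$ on $L_p(\Omega)$ such that
\begin{gather*}
 \|Tf\|\le\lambda\|f-\Pi f\|\qquad(f\in L_p(\Omega)),\\
 \Pi W=0,\qquad \nu(W)<1,\qquad \nu(TW)=\tr(TW)=1 .
\end{gather*}
\end{lemma}
\begin{proof}
We claim that for some $n$ there are a subspace $L\subset\ell_p^n$ and a contraction $T_0:L\to\ell_p^n$ with no contractive extension to $\ell_p^n$.

For $p=1$, let $L$ be spanned by the Rademacher functions $r_1,\dots,r_m$ in $L_1(\{-1,1\}^m)$. By Khintchine's inequality, the map $r_i\mapsto e_i\in\ell_1^m$ has norm at most $C\sqrt m$. Any extension has the form $f\mapsto\E(f\kappa)$ for an $\ell_1^m$-valued function $\kappa$, and its norm is
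\[
 \max\|\kappa\|_{\ell_1^m}\ge\Big|\E\sum_ir_i\kappa_i\Big|=m .
\]
Since $\ell_1^m$ is contractively complemented in $\ell_1^{2^m}$, the claim follows by taking $m$ large and normalizing.

For $p>1$, $p\neq 2$, the space $\ell_p$ contains an uncomplemented copy of itself. This is due to Rosenthal \cite{R} for $p>2$, and to Bennett, Dor, Goodman, Johnson and Newman \cite{BDGJN} for $p<2$. A real example remains uncomplemented after complexification. Let $J_0$ be an embedding onto such a copy with $\|J_0x\|\ge2\|x\|$, and let $\mathrm{pr}_n$ be the coordinate projections. For each $m$ choose $n=n(m)\ge m$ with $\|\mathrm{pr}_nJ_0x\|\ge\|x\|$ on $\ell_p^m$. If the claim were false, there would be a contraction $C_m$ on $\ell_p^n$ with $C_m\mathrm{pr}_nJ_0x=x$ on $\ell_p^m$. A weak operator cluster point of $C_m\mathrm{pr}_{n(m)}$ would be a left inverse of $J_0$, which is impossible.

Consider now the functional $W\mapsto\tr(T_0W)$ on the operators of $\ell_p^n$ with range in $L$. Its norm with respect to the nuclear norm $\nu$ on $\ell_p^n$ exceeds one. Otherwise the Hahn--Banach Theorem and trace duality would give a contractive extension of $T_0$. On the other hand, it is bounded by $\nu_L(W)$, the nuclear norm of $W$ as a map into $L$. So some $W_1$ satisfies $\nu(W_1)<\nu_L(W_1)=1$.

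By trace duality there is a contraction $T_1:L\to\ell_p^n$ with $\tr(T_1W_1)=1$, and then $\nu(T_1W_1)=1$. Choose $\nu(W_1)<\lambda<1$ and a projection $\Pi$ with kernel $L$. Put $T=\lambda T_1(I-\Pi)$ and $W=W_1/\lambda$, and identify $\ell_p^n$ with $L_p(\Omega)$, where $|\Omega|=n$.
\end{proof}

\subsection{The embedding}
Apply Section~\ref{sec:blocks} with this $\Omega$ and with $M=TW$. Define
\[
 X=E\oplus_p\wP\oplus_p\wP,\qquad
 J:\wP\to X,\qquad Jy=(A\tau y,\ G_Ty,\ \sigma_\Pi y).
\]
We obtain the lower bound for $J$ by summing a one-step inequality. Bourgain's construction \cite{B} uses a related iteration along a tree.

\begin{proposition}\label{embedding}
The operator $J$ is an embedding, and $\wP\simeq X\simeq\ell_p$.
\end{proposition}
\begin{proof}
The space $H_k^\varnothing$ is an $\ell_p$ space or a Hilbert space, so it is isometric to a subspace of an $L_p$ space. Integrating the $p$th power of the inequality in Lemma~\ref{seed} over all the other variables gives
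\[
 \|T_{(j)}v\|\le\lambda\|v-\Pi_{(j)}v\|\le\lambda\|v\|+\|\Pi_{(j)}v\|\qquad(v\in P_k,\ 1\le j\le k).
\]
By Minkowski's inequality, $\|\sigma_Ty\|\le\lambda\|y\|+\|\sigma_\Pi y\|$. Since $y=G_Ty+\sigma_Ty$, we get
\[
 (1-\lambda)\|y\|\le\|G_Ty\|+\|\sigma_\Pi y\|\le2\|Jy\| .
\]

For $p<2$ every block is isometric to a finite-dimensional $\ell_p$ space. For $p>2$ the spaces $\wP$ and $X$ are $\ell_p$ sums of finite-dimensional Hilbert spaces, and such sums are isomorphic to $\ell_p$ \cite{Pel}.
\end{proof}

Let $X_*$ and $\wP_*$ be the $\ell_q$ sums of the dual blocks, or their $c_0$ sums when $p=1$. They are isomorphic to $\ell_q$, or to $c_0$ when $p=1$. Each level is finite dimensional, and $J$ changes the level by at most one. Hence $J$ is the adjoint of an operator $J_*:X_*\to\wP_*$. By the closed range theorem, $J_*$ is onto and
\[
 Q:=X/J(\wP)=N^*,\qquad\text{where }N=\ker J_* .
\]

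\subsection{Tensors of trace one on the quotient}
\begin{proof}[Proof of Theorem~\ref{quotient}]
We verify the hypotheses of Lemma~\ref{criterion}. Let $\rho:X\to Q$ be the quotient map. Let $N_0$ be the space of finitely supported functionals on $E$ that vanish on $A(P)$. Through the first coordinate of $X$ it is contained isometrically in $N$. All the functionals in Lemma~\ref{link}(2) belong to $N_0$.

For $x\in E$ put
\begin{align*}
 D_kx&=\big(0,\widehat M^{\otimes(k+1)}Z_{k+1}x\big)\in E_k &&(k\ge0),\\
 U_kx&=\big(\widehat M^{\otimes k}Z_kx,\widehat M^{\otimes(k+1)}Z_{k+1}x\big)\in E_k &&(k\ge1),\\
 \Theta_kx&=\widehat W^{\otimes k}Z_kx\in P_k &&(k\ge1).
\end{align*}
We regard $E_k$ and $P_k$ as subspaces of $E$ and $P$. Let $u_k\in Q\otimes N_0$ be the tensor of the finite-rank map $x\mapsto\rho(D_kx,0,0)$. Its trace equals that of $D_k$ on $E$. The restriction of $D_k$ to $E_k$ is $0\oplus\widehat M^{\otimes(k+1)}$, so $\tr u_k=1$.

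Fix $k\ge1$ and let $y=G_T^{-1}\iota\Theta_kx$. By \eqref{inverse},
\[
 y_k(j)=T_{(1)}\cdots T_{(j)}\widehat W^{\otimes k}Z_kx .
\]
Since $\Pi W=0$, we have $\Pi_{(j)}y_k(j-1)=0$, and therefore $\sigma_\Pi y=0$. Also $\tau y=\widehat M^{\otimes k}Z_kx$. It follows that
\[
 Jy=(D_{k-1}x+U_kx-D_kx,\ \iota\Theta_kx,\ 0).
\]
As $\rho J=0$, the tensor $u_k-u_{k-1}$ is that of the map
\begin{equation}\label{difference}
 x\longmapsto\rho(U_kx,\iota\Theta_kx,0).
\end{equation}

The nuclear norm on $L_p$ spaces is submultiplicative under tensor products. We can thus write $M^{\otimes k}=\sum_if_i\otimes g_i$ with $\|g_i\|=1$ and $\sum_i\|f_i\|\le2$. By \eqref{expand}, the component of $U_k$ with index $\alpha$ is
\[
 \widehat M^{\otimes k}R_{k,\alpha}
 =2^{-k}\sum_i\sum_{\xi\in\cB_k^{S(k,\alpha)}}(f_i\xi)\otimes\big((g_i\xi)\circ R_{k,\alpha}\big).
\]
By \eqref{gain} and Lemma~\ref{link}(2), its projective norm in $E\otimes N_0$ is at most $C\gamma^k$. Expanding $\widehat W^{\otimes k}$ in the same way over $\cB_k^\varnothing$ bounds the projective norm of $\Theta_k$ in $P\otimes N_0$ by $C\nu(W)^k$. Hence \eqref{difference} gives
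\[
 \|u_k-u_{k-1}\|_\pi\le C\big(\gamma^k+\nu(W)^k\big),
\]
and condition (1) of Lemma~\ref{criterion} holds.

For $k\ge1$, the same $f_i$ and $g_i$ give
\[
 D_{k-1}=2^{-k}\sum_i\sum_{\xi\in\cB_k^\varnothing}(0,f_i\xi)\otimes\big((g_i\xi)\circ Z_k\big).
\]
The vector $(0,f_i\xi)\in E_{k-1}$ is one level of $A(f_i\xi)$, so its norm is at most $\|A\|\|f_i\|$. Attaching the factor $2^{-k}$ to the vectors, we obtain condition (2). The functionals are uniformly bounded and depend only on levels $k-1$ and $k$, which gives (3). Thus $Q$ and $N$ fail the CAP.
\end{proof}

\section{Convolution operators and a surjection with Lorentz kernel}\label{sec:conv}
In this section $1<p<2$, and $s\in(p,2)$ is defined by $2/s=1/p+1/2$.

\subsection{An interpolated nuclear norm}
Let $\Gamma$ be a finite abelian group with its uniform probability. An operator on $\CC^\Gamma$ is \emph{invariant} if it commutes with translations. Write $\nu_r$ for the nuclear norm on $L_r(\Gamma)$. For an invariant operator, $\nu_2$ is the sum of the moduli of the eigenvalues.

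Let $\tn{\cdot}$ be the complex interpolation norm with parameter $1/2$ between $\nu_p$ and $\nu_2$ on the invariant operators. Thus $\tn u$ is the infimum of
\[
 \max\Big\{\sup_{\Re z=0}\nu_p(u(z)),\ \sup_{\Re z=1}\nu_2(u(z))\Big\}
\]
over all bounded continuous families of invariant operators on $0\le\Re z\le1$ that are analytic inside the strip and satisfy $u(1/2)=u$.

We need three standard properties. Tensoring two such families gives
\begin{equation}\label{submult}
 \tn{u\otimes v}\le\tn u\,\tn v .
\end{equation}
The three lines theorem, applied to the norm on the left below, gives
\begin{equation}\label{Kbound}
 \min\{\nu_p(u_0)+t\nu_2(u_1):u=u_0+u_1,\ u_0,u_1\text{ invariant}\}\le t^{1/2}\tn u\qquad(t>0).
\end{equation}
Finally, $\log\tn{u(1/2)}$ is at most the Poisson average of the logarithms of the boundary norms \cite[Lemma~4.3.2]{BL}. In particular, $\tn{u(1/2)}<1$ if all boundary norms are at most one and one of them is smaller.

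Spaces of Fourier multipliers are known to behave badly under interpolation; see Zafran \cite{Z} and Pisier \cite{Pi}. The next lemma is an isometric instance of this phenomenon on three points.

\begin{lemma}\label{threepoint}
There are invariant operators $T$ and $w$ on $\CC^{\mathbb Z_3}$ such that
\[
 \|T\|_{L_s\to L_s}<1,\qquad \tn w<1,\qquad \tn{Tw}\le1,\qquad \tr(Tw)=1 .
\]
\end{lemma}
\begin{proof}
It suffices to obtain $\|T\|\le1$ in the first condition. We can then multiply $T$ and divide $w$ by a number between $\tn w$ and $1$.

Let $\E$ be the projection onto the constants, and put $T_a=\E-a(I-\E)$ for $0\le a\le1$. These are real matrices, so their norms on real and complex $L_s$ agree. The operator $T_0$ is a contraction. The operator $T_1$ is not, because it maps $(1,0,0)$ to $(-1,2,2)/3$, whose $\ell_s$ norm exceeds one. Let $a<1$ be the largest parameter with $\|T_a\|\le1$, and put $T=T_a$.

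Take $a_n\downarrow a$ with $a_n>a$, and real unit vectors $f_n$ with $\|T_{a_n}f_n\|_s>1$. We may assume that $f_n\to f$. With $h=Tf$ we have $\|f\|_s=\|h\|_s=1$. The function $f$ is not constant. Otherwise, for large $n$, $f_n$ would be a multiple of $1+v_n$ with $\E v_n=0$, $v_n\ne0$ and $v_n\to0$. Taylor's formula would then give
\[
 \|1+v_n\|_s^s-\|1-a_nv_n\|_s^s=\frac{s(s-1)}2(1-a_n^2)\|v_n\|_2^2+O(\|v_n\|_2^3)>0
\]
for large $n$, contrary to the choice of $f_n$. Since $f$ is not constant and $a<1$,
\begin{equation}\label{variance}
 \|h\|_2<\|f\|_2 .
\end{equation}

For a real function $g$ and $\zeta\in\CC$ put $g^{\langle\zeta\rangle}=\operatorname{sgn}(g)|g|^\zeta$, with value zero where $g=0$. We claim that the entire functions $\E f^{\langle\zeta\rangle}$ and $\E h^{\langle\zeta\rangle}$ are different. If they were equal, the linear independence of the functions $\zeta\mapsto t^\zeta$ would give
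\[
 \#\{f=t\}-\#\{f=-t\}=\#\{h=t\}-\#\{h=-t\}\qquad(t>0).
\]
From the three values of $f$ delete the zeros and, if there is one, a pair of opposite nonzero values. Do the same for $h$. The remaining lists contain no opposite values, so they coincide up to order. Since $\|f\|_s=\|h\|_s$, either no pair was deleted or the same pair was deleted from both. This contradicts \eqref{variance} and proves the claim.

Put $\zeta=\zeta(z)=s((1-z)/p+z/2)$, so that $\zeta(1/2)=1$. For $g\in\{f,h\}$, let $u_g(z)$ be the average of the conjugates, under the three translations, of the rank-one operator
\[
 v\longmapsto\E\big(h^{\langle s-\zeta\rangle}v\big)\,g^{\langle\zeta\rangle}.
\]
On $\Re z=0$ the functions $g^{\langle\zeta\rangle}$ and $h^{\langle s-\zeta\rangle}$ are unit vectors of $L_p$ and $L_q$, respectively. On $\Re z=1$ both are unit vectors of $L_2$. So the two families $(\E+u_g(z))/2$ have boundary norms at most one. Define
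\[
 w=\tfrac12\big(\E+u_f(1/2)\big).
\]
Since $T$ is invariant, $T\E=\E$ and $Tf=h$, we have $Tw=\frac12(\E+u_h(1/2))$. Therefore $\tn{Tw}\le1$ and $\tr(Tw)=\frac12(1+\E|h|^s)=1$.

It remains to find a boundary point with strict inequality for $w$. If $\Re z=1$, then $s-\zeta=\bar\zeta$. Let $b_\chi$ and $c_\chi$ be the Fourier coefficients of $f^{\langle\zeta\rangle}$ and $h^{\langle\zeta\rangle}$. The eigenvalue of $u_f(z)$ at the character $\chi$ is $b_\chi\bar c_\chi$. Hence
\[
 \nu_2(\E+u_f(z))=|1+b_1\bar c_1|+\sum_{\chi\ne1}|b_\chi c_\chi|
 \le1+\frac12\sum_\chi\big(|b_\chi|^2+|c_\chi|^2\big)=2 .
\]
Equality requires $b_1\bar c_1\ge0$ and $|b_1|=|c_1|$, that is, $\E f^{\langle\zeta\rangle}=\E h^{\langle\zeta\rangle}$. By the claim, this cannot hold on the whole line. Thus $\tn w<1$.
\end{proof}

\subsection{The difference operator}
For $f\in\CC^\Gamma$ and $t>0$ let
\[
 K(t,f)=\min\{\|f^0\|_p+t\|f^1\|_2:f=f^0+f^1\}.
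\]
The measure is a probability, so $K(t,f)=\|f\|_p$ for $t\ge1$. Let $\Lambda(\Gamma)$ be the space of sequences $(f_m)_{m\ge0}$ in $\CC^\Gamma$ with
\[
 \|(f_m)\|^p=\sum_{m\ge0}\big(2^mK(4^{-m},f_m)\big)^p<\infty .
\]
Put $\partial(f_m)=(f_{m+1}-f_m)_{m\ge0}$. The kernel of $\partial$ consists of the constant sequences $cf=(f,f,\dots)$. It is the discrete form of a real interpolation space of Lions and Peetre; see \cite[Chapter~3]{BL}.

We shall use the identification with a Lorentz space
\begin{equation}\label{lorentz}
 (L_{r_0},L_{r_1})_{\theta,p}=L_{s,p}\qquad\Big(1\le r_0<s<r_1<\infty,\quad\frac1s=\frac{1-\theta}{r_0}+\frac\theta{r_1}\Big).
\end{equation}
The constants of equivalence depend only on the exponents \cite[Theorem~5.3.1]{BL}.

\begin{lemma}\label{resolution}
The following hold with constants independent of $\Gamma$.
\begin{enumerate}
\item $\Lambda(\Gamma)$ is isomorphic to a complemented subspace of $\ell_p$.
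\item $\|\partial\|\le3$, and every $g\in\Lambda(\Gamma)$ has a preimage under $\partial$ of norm at most $3\|g\|$.
\item $\|cf\|_{\Lambda(\Gamma)}$ is equivalent to $\|f\|_{L_{s,p}(\Gamma)}$.
\item For every invariant operator $u$,
\[
 \nu\big(cu:L_p(\Gamma)\to\Lambda(\Gamma)\big)\le C\sum_{m\ge0}\min\{\tn u,\ 2^{-m}\nu_2(u)\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The norm dual to $K(t,\cdot)$ is $\max\{\|g\|_q,t^{-1}\|g\|_2\}$. This is a multiple of $\max\{\|g\|_{\ell_q},\omega\|g\|_{\ell_2}\}$ for some $0<\omega\le1$. Rosenthal \cite{R} proved that for $2<q<\infty$ these spaces are isomorphic to complemented subspaces of finite-dimensional $L_q$ spaces, with constants depending only on $q$; see also \cite[Lemma~4.2]{CS}. Pass to the duals and take the $\ell_p$ sum over $m$.

(2) The bound on $\partial$ follows from $K(4t,f)\le4K(t,f)$. Given $(g_m)$, split $g_m=g_m^0+g_m^1$ so that
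\[
 b_m:=2^mK(4^{-m},g_m)=2^m\|g_m^0\|_p+2^{-m}\|g_m^1\|_2 .
\]
Put $f_m=\sum_{l<m}g_l^1-\sum_{l\ge m}g_l^0$. Then $f_{m+1}-f_m=g_m$ and
\[
 2^mK(4^{-m},f_m)\le\sum_{l\ge0}2^{-|l-m|}b_l .
\]
Young's inequality gives the required bound.

(3) The discrete norm of $(L_p,L_2)_{1/2,p}$ is the $\ell_p$ norm of $(2^mK(4^{-m},f))_{m\in\mathbb Z}$. For $m<0$ the $m$th term is $2^m$ times the term with index zero. So the assertion follows from \eqref{lorentz}.

(4) Let $v$ be invariant, with nonzero eigenvalues $\mu_\chi$. For independent random signs $\epsilon_\chi$,
\[
 v=\E_\epsilon\Big[\Big(\sum_\chi\epsilon_\chi\mu_\chi|\mu_\chi|^{-1/2}\chi\Big)\otimes\Big(\sum_\chi\epsilon_\chi|\mu_\chi|^{1/2}\bar\chi\Big)\Big].
\]
The first factor has $L_2$ norm $\nu_2(v)^{1/2}$. By Khintchine's inequality, the mean $L_q$ norm of the second is at most $C\nu_2(v)^{1/2}$. Thus $\nu(v:L_p\to L_2)\le C\nu_2(v)$.

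Apply this to the second summand in the decomposition \eqref{Kbound}, and also to $u$ itself. We find that the nuclear norm of $u$ from $L_p(\Gamma)$ into $(\CC^\Gamma,K(t,\cdot))$ is at most $C\min\{t^{1/2}\tn u,t\nu_2(u)\}$. Take $t=4^{-m}$, multiply by $2^m$ and sum over $m$.
\end{proof}

\section{An exact sequence of three copies of \texorpdfstring{$\ell_p$}{lp}}\label{sec:pair}
We keep $1<p<2$ and $s$ as in Section~\ref{sec:conv}. With $T$ and $w$ from Lemma~\ref{threepoint}, put $\Omega=\mathbb Z_3\times\mathbb Z_3$ and
\[
 T'=T\otimes I,\qquad T''=I\otimes T,\qquad W=w\otimes w,\qquad M=T'T''W=Tw\otimes Tw .
\]
These operators commute, and $\tr M=1$. We use the objects of Section~\ref{sec:blocks} for this $\Omega$ and $M$.

Let $\eta=\tn w\in(0,1)$. By \eqref{submult},
\[
 \tn W,\ \tn{T'W},\ \tn{T''W}\le\eta,\qquad \tn M\le1 .
\]
Suppose that $u$ is a tensor product of $k$ factors taken from these four operators. Then $\nu_2(u)\le C^k$. Splitting the sum in Lemma~\ref{resolution}(4) at a suitable multiple of $k$ gives
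\begin{equation}\label{words}
 \nu\big(cu:L_p(\Omega^k)\to\Lambda(\Omega^k)\big)\le
 \begin{cases}
 C(k+1)\eta^k&\text{if no factor is }M,\\
 C(k+1)&\text{in all cases}.
 \end{cases}
\end{equation}

\subsection{Two commuting operators}
Define $A':P\to E$ by
\[
 (A'y)_k=\big(y_k,T''_{(k+1)}y_{k+1}\big).
\]
Like $A$, it has elementary entries and is bounded. On $V=\wP\oplus_p\wE$ put
\[
 B_0(y,x)=\big(G_{T'}y,\ \iota A'\tau y+G_{T''}x\big).
\]

The space $V$ is an $\ell_p$ sum of blocks, with at most $C(k+1)$ blocks of level $k$. Replace each block $\cH_k^S$ by the space $\Lambda_k^S=\Lambda(\Omega^k)\otimes(\CC^2)^{\otimes k}$ with the norm
\[
 \|x\|_{\Lambda_k^S}=\|(I\otimes F_S)x\|_{\ell_p^{2^k}(\Lambda(\Omega^k))},
\]
and call the resulting $\ell_p$ sum $\cV$. By Lemma~\ref{resolution}(1), $\cV$ is isomorphic to an infinite-dimensional complemented subspace of $\ell_p$. Every such subspace is isomorphic to $\ell_p$ \cite{Pel}, so $\cV\simeq\ell_p$.

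An element of $\Lambda_k^S$ is a sequence in $\cH_k$ indexed by $m\ge0$. Let $\partial$ act on each $\Lambda_k^S$ in the index $m$. By Lemma~\ref{resolution}(2), it is a bounded surjection of $\cV$ onto itself. Put $\cK=\ker\partial$. Let $B$ act on $\cV$ by applying the block matrix of $B_0$ separately for each $m$.

\begin{proposition}\label{exact}
The operator $B$ is bounded, commutes with $\partial$, and restricts to an automorphism of $\cK$. The sequence
\begin{equation}\label{koszul}
 0\longrightarrow\cV\xrightarrow{\ J\ }\cV\oplus_p\cV\xrightarrow{\ \rho\ }\cV\longrightarrow0
\end{equation}
with $Jv=(\partial v,Bv)$ and $\rho(v,v')=Bv-\partial v'$ is exact.
\end{proposition}
\begin{proof}
Each row and each column of $B_0$ has a bounded number of nonzero entries. Up to sign, an entry is a map $T'_{(j)}$ or $T''_{(j)}$, or an elementary map, possibly followed by an identity $\cH_k^\varnothing\to\cH_k^S$.

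The operators $T'_{(j)}$ and $T''_{(j)}$ are uniformly bounded on $L_p$ and on $L_2$, and hence for every norm $K(t,\cdot)$. The same is true of taking or inserting a slice in the last $\Omega$-variable. So these operators and the elementary maps are uniformly bounded between the spaces $\Lambda_k^S$ with the same $S$. The contraction $F_S$ of $\ell_p^{2^k}$ remains a contraction on $\ell_p^{2^k}(\ell_p)$ by Fubini's Theorem. By Lemma~\ref{resolution}(1), the identities $\Lambda_k^\varnothing\to\Lambda_k^S$ are therefore uniformly bounded. Thus $B$ is bounded. It commutes with $\partial$ because its matrix does not depend on $m$.

By continuity in the exponent, there are $1<r_0<s<r_1$ and $\lambda<1$ such that $T$ has norm at most $\lambda$ on both $L_{r_0}(\mathbb Z_3)$ and $L_{r_1}(\mathbb Z_3)$. A product of $n$ operators $T'_{(j)}$ with distinct $j$ has norm at most $\lambda^n$ on $L_{r_0}(\Omega^k)$ and $L_{r_1}(\Omega^k)$. By \eqref{lorentz}, its norm on $L_{s,p}(\Omega^k)$ is at most $C\lambda^n$. The operator $\sigma_{T'}^n$ is a shift whose weights are such products, and they commute with $F_S$. Lemma~\ref{resolution}(3) shows that its norm on the corresponding summand of $\cK$ is at most $C\lambda^n$. The same applies to $\sigma_{T''}^n$. The two diagonal entries $G_{T'}$ and $G_{T''}$ of the triangular operator $B|_\cK$ are thus inverted by Neumann series, and $B|_\cK$ is invertible.

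We have $\rho J=0$. The map $\rho$ is onto because $\partial$ is, and $J$ is injective because $B|_\cK$ is. Suppose that $Bv=\partial v'$, and choose $z$ with $\partial z=v$. Then $v'-Bz\in\cK$, so $v'-Bz=Bz'$ for some $z'\in\cK$. Hence $(v,v')=J(z+z')$.
\end{proof}

\subsection{Intertwined nuclear operators with different traces}
Let $\ev:\cV\to V$ take the term $m=0$ in every block. It is a contraction, since $K(1,f)=\|f\|_p$. For a finitely supported $v\in V$, let $cv\in\cK$ be the corresponding constant sequence. Then
\begin{equation}\label{intertwine}
 \ev c=I,\qquad \ev B=B_0\ev,\qquad Bc=cB_0 .
\end{equation}

\begin{proposition}\label{nuclear}
There are nuclear operators $U'$ and $U''$ on $\cV$ such that
\[
 \partial U'=\partial U''=0,\qquad BU'=U''B,\qquad \tr U'=0,\qquad \tr U''=1 .
\]
\end{proposition}
\begin{proof}
We first compute on finitely supported vectors, which all the maps below preserve. Define $\Theta$ from $E$ to $P$, and $\Xi$ on $V$, by
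\[
 (\Theta x)_k=\widehat W^{\otimes k}Z_kx,\qquad
 \Xi(y,x)=\big(G_{T'}^{-1}\iota\,\Theta\,\tau G_{T''}^{-1}x,\ 0\big).
\]
For $y\in P$, formula \eqref{inverse} and the definition of $A'$ give $\tau G_{T''}^{-1}\iota A'y=Ay'$, where $y'_k=T''_{(1)}\cdots T''_{(k)}y_k$. Since $\Theta A=0$, it follows that
\begin{equation}\label{right}
 \Xi B_0(y,x)=\big(G_{T'}^{-1}\iota\Theta\tau x,\ 0\big).
\end{equation}
In the other order,
\begin{equation}\label{left}
 B_0\Xi(y,x)=\big(\iota\Theta\tau G_{T''}^{-1}x,\ \iota\Psi\tau G_{T''}^{-1}x\big),
 \qquad \Psi=A'\tau G_{T'}^{-1}\iota\Theta .
\end{equation}
Because $T''T'W=M$, the levels of $\Psi$ are
\begin{equation}\label{Psi}
 (\Psi x)_k=\Big((\widehat{T'W})^{\otimes k}Z_kx,\ \big((\widehat{T'W})^{\otimes k}\otimes\widehat M\big)Z_{k+1}x\Big)
 =\big((\widehat{T'W})^{\otimes k}\otimes I\big)R_kx .
\end{equation}

Consider a nonzero entry of \eqref{right} or \eqref{left} that maps a block $\cH_l^{S'}$ into a block $\cH_k^S$ with $k\ge1$. Then $|l-k|\le1$. An operator $T''_{(i)}$ with $i\le\min(k,l)$ commutes with the elementary maps from $\cH_l$ to $\cH_k$. If $l=k+1$, a factor $T''_{(k+1)}$ can be absorbed in the elementary map. By \eqref{inverse} and Lemma~\ref{link}(1), the entry therefore has the form $\widehat u\,\varepsilon$, where $\varepsilon:\cH_l\to\cH_k$ is elementary and $u$ is a tensor product of $k$ factors. There are two cases.
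\begin{enumerate}
\item[(a)] The target block lies in $\wP$. Then $S=\varnothing$. Every factor of $u$ is $W$ or $T'W$ in \eqref{right}, and $W$ or $T''W$ in \eqref{left}.
\item[(b)] The target block lies in $\wE$. Then $S=S(k,\alpha)$ and $S'=S(l,\beta)$, where $(l,\beta)\ne(k,\alpha)$ by \eqref{Psi} and Lemma~\ref{link}(1). Every factor of $u$ is $T'W$ or $M$.
\end{enumerate}

In both cases $S\cap S'=\varnothing$. Write $cu=\sum_if_i\otimes g_i$ with $f_i\in\Lambda(\Omega^k)$ and $g_i\in L_p(\Omega^k)^*$. The $f_i$ need not be constant sequences. As in \eqref{expand},
\[
 c\,\widehat u\,\varepsilon=2^{-k}\sum_i\sum_{\xi\in\cB_k^S}(f_i\xi)\otimes\big((g_i\xi)\circ\varepsilon\big).
\]
By Lemma~\ref{cube}, the vector $f_i\xi$ has norm $2^{-\delta|S_k|}\|f_i\|$ in $\Lambda_k^S$, and the functional has norm at most $C\|g_i\|$ on $\cH_l^{S'}$. Together with \eqref{words} and \eqref{gain}, this gives
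\[
 \nu\big(c\,\widehat u\,\varepsilon:\cH_l^{S'}\to\Lambda_k^S\big)\le
 \begin{cases}
 C(k+1)\eta^k&\text{in case (a)},\\
 C(k+1)\gamma^k&\text{in case (b)}.
 \end{cases}
\]

At most $C(k+1)^2$ entries have a target of level $k$. The finitely many entries with $k=0$ have finite rank. So the entries of $c\,\Xi B_0$ and of $cB_0\Xi$ have summable nuclear norms. Both maps therefore extend to nuclear operators from $V$ into $\cV$, with ranges in $\cK$. Put
\[
 U'=(c\,\Xi B_0)\ev,\qquad U''=(cB_0\Xi)\ev .
\]
Then $\partial U'=\partial U''=0$. By \eqref{intertwine}, both $BU'$ and $U''B$ equal $cB_0\Xi B_0\ev$ on the vectors supported in finitely many blocks. Hence they are equal.

The traces are the sums of the traces of the diagonal entries. By \eqref{right}, $U'$ has no nonzero diagonal entry, so $\tr U'=0$. By \eqref{left} and (b), the nonzero diagonal entries of $U''$ all belong to level zero of $\wE$. That level is a single copy of $E_0=\CC\oplus\cH$. The compression of $B_0\Xi$ to it is $R_0|_{E_0}=0\oplus\widehat M$. Since $\ev c=I$, we conclude that $\tr U''=\tr\widehat M=1$.
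\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
Let $1<p<2$. In the notation of \eqref{koszul}, put $X=\cV\oplus_p\cV$ and $Y=J(\cV)=\ker\rho$. By Proposition~\ref{exact}, each of $X$, $Y$ and $X/Y$ is isomorphic to $\ell_p$.

The operator $U(v,v')=(0,U''v')$ is nuclear on $X$ and has trace one. Proposition~\ref{nuclear} gives
\[
 \rho U(v,v')=-\partial U''v'=0,\qquad UJv=(0,U''Bv)=(\partial U'v,BU'v)=JU'v .
\]
Thus $U$ has range in $Y$, and $U|_Y$ is similar to $U'$. In particular, $U|_Y$ is nuclear on $Y$ and has trace zero. By Lemma~\ref{paircriterion}, both $(X,Y)$ and $(X^*,Y^\perp)$ fail the AP. The spaces $X^*$, $Y^\perp=(X/Y)^*$ and $X^*/Y^\perp=Y^*$ are isomorphic to $\ell_q$, which settles the exponents greater than two.

Finally, a complemented subspace of a space with the AP always gives a pair with the AP, since one can approximate separately on the two summands. So neither subspace is complemented.
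\end{proof}

The sequence \eqref{koszul} is the Koszul complex of $(\partial,B)$, and its dual is isomorphic to that of $(\partial^*,B^*)$. Both are exact and do not split. Thus the Taylor spectrum and the splitting spectrum of a commuting pair can differ on complex $\ell_p$ whenever $1<p<\infty$, $p\ne2$. That they can differ on some Banach space was shown by M\"uller \cite{Mu}.

\subsection{Other ambient spaces and the exceptional exponents}
\begin{proof}[Proof of Corollary~\ref{ambient}]
For $1\le p<\infty$, an infinite-dimensional $\mathcal L_p$-space has a complemented subspace isomorphic to $\ell_p$ \cite[Proposition~7.3]{LP}. We may therefore take $X=\ell_p\oplus Z$. With $J$ from Theorem~\ref{quotient}, the subspace $J(\ell_p)\oplus Z$ is a copy of $X$, and its quotient is isomorphic to $\ell_p/J(\ell_p)$.

For $p>1$, let $Y_0\subset\ell_p$ be given by Theorem~\ref{pair}, and put $Y=Y_0\oplus Z$. Then $Y\simeq X$ and $X/Y\simeq\ell_p$. If an operator on $X$ preserves $Y$, its compression to the first summand preserves $Y_0$. So $(X,Y)$ fails the AP. For the last assertion, apply the same argument to $Y_0\oplus L_p\oplus\{0\}$ in $\ell_p\oplus L_p\oplus L_p\simeq L_p$.
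\end{proof}

\begin{proof}[Proof of Corollary~\ref{exponents}]
Every subspace of $\ell_2$ is complemented. A copy of $c_0$ in $c_0$ is complemented by Sobczyk's Theorem, and every surjection onto $\ell_1$ has a bounded linear right inverse; see \cite[Section~2.f]{LT}. These facts give all the positive assertions. The remaining cases of (1) and (2) are excluded by Theorem~\ref{quotient}, and those of (3) by Theorem~\ref{pair}.
\end{proof}

\end{document}
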